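\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathsf E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Strongly embedded subspaces of Orlicz spaces]{Equicontinuity of norms on strongly embedded subspaces of Orlicz spaces: a complete description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract}: We determine all Orlicz functions $M$ for which every strongly embedded subspace of $L_M$ spanned by independent copies of a mean zero function has a unit ball with equicontinuous norms. The answer is governed by the order of growth $\gamma_M=\limsup_{u\to\infty}\ln M(u)/\ln u$ rather than by the Matuszewska-Orlicz indices. Apart from the case when there are no such subspaces, the property holds if and only if either $\gamma_M<2$ and $t^{-1/\gamma_M}\notin L_M$, or $M$ is $2$-convex at infinity and satisfies the $\Delta_2^\infty$-condition. In the first case such a span, isomorphic to $\ell_\psi$, is strongly embedded precisely when $\alpha_\psi^0>\gamma_M$. We also solve the problem for arbitrary subspaces: Rosenthal's theorem on $\Lambda(p)$-spaces extends to $L_M$ if and only if $\beta_M^\infty<2$ and $t^{-1/\beta_M^\infty}\notin L_M$.

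\vskip0.4cm

A closed subspace $H$ of an Orlicz space $L_M=L_M[0,1]$ may have the following two properties.

\smallskip
(S) $H$ is {\it strongly embedded}: on $H$, convergence in measure implies convergence in norm.

(E) The unit ball $B_H$ has {\it equicontinuous norms}:
$$\lim_{\delta\to0}\ \sup_{m(D)<\delta}\ \sup_{x\in B_H}\|x\chi_D\|_{L_M}=0.$$

\noindent Property (E) always implies (S). By a classical theorem of Rosenthal \cite[Theorem~13]{Ros}, the converse is true in $L^p$ for $1\le p<2$. It is false for $p\ge2$; see \cite{CG} for recent consequences of this difference in operator theory.

Astashkin \cite{A22} studied the implication (S)$\Rightarrow$(E) in Orlicz spaces whose Matuszewska-Orlicz indices satisfy $1<\alpha_M^\infty\le\beta_M^\infty<2$. He showed that the condition $t^{-1/\beta_M^\infty}\notin L_M$ is necessary for it, and is sufficient for subspaces isomorphic to Orlicz sequence spaces. For arbitrary subspaces he proved the implication under a stronger condition (see Example~\ref{ex3}), which gives a criterion when $M$ is regularly varying.

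The subsequent paper \cite{A24} concerns the subspaces $H_f$ spanned by independent copies of a mean zero function $f\in L_M$; the survey \cite{Asurv} describes the background. For $M$ as above, $H_f$ is isomorphic to an Orlicz sequence space $\ell_\psi$. The main theorem there \cite[Theorem~3]{A24} states that if
\begin{equation}\label{old}
1<\alpha_M^\infty\le\beta_M^\infty<2\quad\mbox{and}\quad t^{-1/\beta_M^\infty}\notin L_M,
\end{equation}
then for $H_f$ each of (S), (E) is equivalent to $\alpha_\psi^0>\beta_M^\infty$. If $t^{-1/\beta_M^\infty}\in L_M$, the implication (S)$\Rightarrow$(E) is obtained under additional assumptions on $\psi$, such as submultiplicativity \cite[Theorem~2]{A24}. In $L^2$, every $H_f$ has (E) \cite[Theorem~4]{A24}. These results leave undecided whether some $H_f$ can have (S) without (E).

We show that it can, and we find all Orlicz spaces in which this happens. Put
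$$\gamma_M:=\limsup_{u\to\infty}\frac{\ln M(u)}{\ln u}.$$
Our main result, Theorem~\ref{th2}, says that {\it for an arbitrary Orlicz function $M$, the implication {\rm(S)$\Rightarrow$(E)} holds for all $H_f$ if and only if one of the following conditions is fulfilled:}

\smallskip
(I) $\gamma_M<2$ and $t^{-1/\gamma_M}\notin L_M$;

(II) $M\in\Delta_2^\infty$ and $M$ is $2$-convex at infinity;

(III) $\ln^{1/2}(e/t)\notin L_M$.
\smallskip

\noindent In case (I), each of (S), (E) is equivalent to $\alpha_\psi^0>\gamma_M$. In case (II) every $H_f$ has both properties, and in case (III) no $H_f$ has either. Condition \eqref{old} forces $\gamma_M=\beta_M^\infty$, so Theorems~3 and~4 of \cite{A24} are special cases. Condition (I) is strictly weaker than \eqref{old} even when $1<\alpha_M^\infty\le\beta_M^\infty<2$.

Section~\ref{prel} fixes the notation. Section~\ref{aux} contains auxiliary facts, including a lemma on numerical sequences from which most of our counterexamples come. In \S\,\ref{m1} we characterize (S) and (E) through the distribution of $f$. The case $\gamma_M<2$ is treated in \S\,\ref{m2} and the general case in \S\,\ref{m3}. Finally, in \S\,\ref{m4} we prove that (S)$\Rightarrow$(E) holds for {\it all} subspaces of $L_M$ if and only if $\beta_M^\infty<2$ and $t^{-1/\beta_M^\infty}\notin L_M$ (Theorem~\ref{th3}). Thus the two problems have different answers.

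\section{Preliminaries.}\label{prel}

We write $F\preceq G$ if $F\le CG$ with a constant $C$ independent of the arguments, and $F\asymp G$ if $F\preceq G\preceq F$. The value of $C$ may change from line to line. Lebesgue measure is denoted by $m$, scalars are real, and subspaces are closed.

\subsection{Orlicz functions and Orlicz spaces.}

An {\it Orlicz function} is a convex increasing function $M:[0,\infty)\to[0,\infty)$ with $M(0)=0$. We normalize it by $M(1)=1$. The space $L_M$ (see \cite{KR}) has the norm
$$\|x\|=\|x\|_{L_M}:=\inf\Big\{\lambda>0:\int_0^1M(|x|/\lambda)\,dt\le1\Big\}.$$
We have $\|x\|_{L^1}\le\|x\|\le\max\{1,\int M(|x|)\}$, and $\int M(|x|)\le\|x\|$ if $\|x\|\le1$.

The index $\beta_M^\infty$ is the infimum of those $p$ for which $M(\lambda u)\preceq\lambda^pM(u)$, $\lambda,u\ge1$. The index $\alpha_M^\infty$ is the supremum of those $p$ for which the reverse estimate holds. Clearly $1\le\alpha_M^\infty\le\gamma_M\le\beta_M^\infty\le\infty$. The condition $M\in\Delta_2^\infty$ means that $M(2u)\preceq M(u)$ for $u\ge1$, or equivalently that $\beta_M^\infty<\infty$. We call $M$ {\it $2$-convex at infinity} if
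\begin{equation}\label{2conv}
M(u)/u^2\preceq M(v)/v^2,\qquad1\le u\le v.
\end{equation}
By monotonicity, it suffices to check this for $u,v\in\{2^j:j\ge1\}$.

Since $\int_0^1M(\lambda t^{-1/p})\,dt=p\lambda^p\int_\lambda^\infty M(u)u^{-p-1}du$, the finiteness of this integral does not depend on $\lambda>0$, and
\begin{equation}\label{power}
t^{-1/p}\in L_M\iff\sum_{j\ge1}2^{-pj}M(2^j)<\infty.
\end{equation}
Also $\limsup_jM(2^j)^{1/j}=2^{\gamma_M}$. Hence $t^{-1/p}$ belongs to $L_M$ if $p>\gamma_M$, and does not if $p<\gamma_M$.

Let $\psi:[0,\infty)\to[0,\infty]$ be positive and finite for small $s>0$, with $\psi(0)=0$ and $\psi(s)/s$ nondecreasing. We put
$$\|a\|_{\ell_\psi}:=\inf\Big\{\lambda>0:\sum_k\psi(|a_k|/\lambda)\le1\Big\}$$
and denote by $\ell_\psi$ the completion of the finitely supported sequences. The convex function $\int_0^s\psi(u)\,du/u$ lies between $\psi(s/2)$ and $\psi(s)$, so $\ell_\psi$ is the separable part of an Orlicz sequence space. If $\psi_1\preceq\psi_2$ near zero, then $\|a\|_{\ell_{\psi_1}}\preceq\|a\|_{\ell_{\psi_2}}$.

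Suppose $\psi(1)<\infty$. Then $\alpha_\psi^0$ is the supremum of those $p$ for which $\psi(st)\preceq t^p\psi(s)$, $0<s,t\le1$, and $\beta_\psi^0$ is the infimum of those $p$ for which the reverse estimate holds. The space $\ell^p$ embeds isomorphically into $\ell_\psi$ if and only if $\alpha_\psi^0\le p\le\beta_\psi^0$ \cite[Theorem~4.a.9]{LT}.

\subsection{Type and some probabilistic inequalities.}

Let $\eps_k$ be independent random signs. A Banach space $H$ has {\it type} $p\in[1,2]$ if $\E\|\sum\eps_kx_k\|\preceq(\sum\|x_k\|^p)^{1/p}$ for finite families $x_k\in H$. The supremum of such $p$ is denoted by $p(H)$. By the theorem just quoted,
\begin{equation}\label{type}
p(\ell_\psi)\le\alpha_\psi^0.
\end{equation}

For $1\le q\le2$, let $\xi^{(q)}$ be a $q$-stable variable with characteristic function $\exp(-|\tau|^q)$. If $\xi_k$ are its independent copies, then $\sum a_k\xi_k$ is distributed as $\|a\|_{\ell^q}\xi^{(q)}$. For $q<2$ we have $\Pp(|\xi^{(q)}|>u)\asymp u^{-q}$, $u\ge1$, so $\xi^{(q)}\in L_M$ if and only if $t^{-1/q}\in L_M$. The Gaussian variable $\xi^{(2)}$ has variance $2$, and belongs to $L_M$ if and only if $\ln^{1/2}(e/t)$ does.

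For a finite sum $S=\sum X_k$ of independent symmetric variables we use the inequalities of L\'evy and Hoffmann-J{\o}rgensen \cite[Propositions~2.3 and~6.7]{LeT}:
\begin{gather}
\Pp(\max_k|X_k|\ge t)\le2\Pp(|S|\ge t),\label{levy}\\
\Pp(|S|>4t)\le4\Pp(|S|>t)^2+\Pp(\max_k|X_k|>2t).\label{HJ}
\end{gather}
If $\eta_k$ are independent real variables and $x_k$ are vectors of norm at most one, then the Efron-Stein inequality \cite[Theorem~3.1]{BLM} gives
\begin{equation}\label{ES}
{\rm Var}\,\Big\|\sum_k\eta_kx_k\Big\|\le\sum_k\E\eta_k^2.
\end{equation}

\section{Auxiliary results.}\label{aux}

\subsection{Strong embedding and equicontinuity of norms.}

Property (S) fails exactly when some normalized sequence in $H$ tends to zero in measure. Such a sequence can be taken from any dense linear subset of $H$. If (S) holds, there is $\delta>0$ such that
\begin{equation}\label{KP}
m\{|x|>\delta\}\ge\delta\quad\mbox{for all }x\in H\mbox{ with }\|x\|\ge1.
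\end{equation}
The next two lemmas are standard in nature. We prove them because no $\Delta_2^\infty$-condition is assumed.

\begin{lemma}\label{l1}
Property {\rm(E)} implies {\rm(S)}. It is equivalent to the condition
\begin{equation}\label{UI}
\lim_{A\to\infty}\sup_{x\in B_H}\int_{\{|x|>A\}}M(\lambda|x|)\,dt=0\quad\mbox{for every }\lambda>0.
\end{equation}
\end{lemma}
\begin{proof}
If $\|x_n\|=1$, then $\|x_n\chi_{\{|x_n|>1/2\}}\|\ge1/2$. So, under (E), such a sequence in $H$ cannot tend to zero in measure.

Since $m\{|x|>A\}\le1/A$ on $B_H$, (E) gives $\sup_{B_H}\|\lambda x\chi_{\{|x|>A\}}\|\to0$, and \eqref{UI} follows. Conversely, under \eqref{UI},
$$\int_DM(\lambda|x|)\,dt\le m(D)M(\lambda A)+\int_{\{|x|>A\}}M(\lambda|x|)\,dt\le1$$
for all $x\in B_H$, if we take $A$ large and then $m(D)$ small. Hence $\|x\chi_D\|\le1/\lambda$.
\end{proof}

Given numbers $A_j\ge2^j$, $j\ge1$, define the Orlicz function
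\begin{equation}\label{N}
N(u):=M(u)+\sum_{j\ge1}\big(M(ju)-M(jA_j)\big)_+.
\end{equation}
The $j$th term of the sum is at most $M(ju)\chi_{\{u>A_j\}}$. We need the following form of the Vall\'ee Poussin criterion.

\begin{lemma}\label{l2}
We have $\gamma_N=\gamma_M$ and $\lim_{u\to\infty}M(\lambda u)/N(u)=0$ for every $\lambda>0$. A subspace $H\subset L_M$ has {\rm(E)} if and only if $B_H$ is bounded in $L_N$ for some $N$ of the form \eqref{N}.
\end{lemma}
\begin{proof}
For $u\ge2$ we have $M(u)\le N(u)\le(1+\log_2u)M(u\log_2u)$. For every $j\ge\lambda$, convexity gives $N(u)\ge(j/\lambda)M(\lambda u)-M(jA_j)$. This proves the first two assertions, and the second of them shows that boundedness in $L_N$ implies \eqref{UI}. Conversely, under \eqref{UI}, choose $A_j\ge2^j$ with $\int_{\{|x|>A_j\}}M(j|x|)\le2^{-j}$ on $B_H$. Then $\int N(|x|)\le2$ on $B_H$.
\end{proof}

\subsection{Subspaces spanned by independent copies of a function.}

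From now on, $f\in L_M$ is a nonzero function with $\int_0^1f\,dt=0$, the $f_k$ are its independent copies, and $H_f$ is their closed span in $L_M$. Let $\theta(u)=u^2$ for $u\le1$ and $\theta(u)=M(u)$ for $u>1$. For $s>0$ and $A\ge1$ put
\begin{gather*}
\psi(s):=\int_0^1\theta(s|f|)\,dt,\qquad\varphi(s)=\varphi_f(s):=\int_0^1\min(s^2f^2,1)\,dt,\\
T_A(s):=\int_{\{s|f|>A\}}M(s|f|)\,dt.
\end{gather*}
These functions and $\psi(s)/s$ are nondecreasing in $s$, while $\varphi(s)/s^2$ is nonincreasing. Moreover,
\begin{equation}\label{compare}
\max(\varphi,T_1)\le\psi\le M(A)\varphi+T_A,\qquad\varphi(s)\ge\min(s^2,1)\varphi(1).
\end{equation}
Whenever the indices of $\psi$ are mentioned, we normalize $f$ by $\|f\|\le1$, so that $\psi(1)<\infty$.

Suppose $\gamma_M<\infty$. Then $L_M\supset L^r$ for some $r<\infty$. Under this condition the Johnson-Schechtman theorem \cite[Theorem~1]{JS} states that
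$$\Big\|\sum a_kf_k\Big\|\asymp J:=\|F\chi_{[0,1]}\|_{L_M}+\|F\chi_{[1,\infty)}\|_{L^2},$$
where $F$ is the nonincreasing rearrangement of a sum of disjoint copies of the $|a_kf|$ on $(0,\infty)$. Note that $\int_0^\infty\theta(F)=\sum\psi(|a_k|)$. If one of the numbers $J$, $\int\theta(F)$ is at most $1$, then $F\le1$ on $[1,\infty)$, and so the other is at most $3$. Therefore
\begin{equation}\label{JS}
\Big\|\sum a_kf_k\Big\|\asymp\|a\|_{\ell_\psi}\qquad(\gamma_M<\infty).
\end{equation}

The next fact is classical and does not involve $M$.

\begin{lemma}\label{l3}
If finite sums $x_n=\sum_ka_{n,k}f_k$ tend to zero in measure, then $\sum_k\varphi(|a_{n,k}|)\to0$. In particular, $\sum_ka_{n,k}^2\to0$.
\end{lemma}
\begin{proof}
Let $g=f_1-f_2\ne0$. Then
$$|\E e^{i\tau x_n}|^2=\prod_k\E\cos(\tau a_{n,k}g)\le\exp\Big(-\sum_k\E\big(1-\cos(\tau a_{n,k}g)\big)\Big).$$
The left-hand side tends to $1$ uniformly in $\tau\in[0,1]$, so the last sum tends to $0$ uniformly. Integrating it in $\tau$ and using $1-y^{-1}\sin y\asymp\min(y^2,1)$, we get $\sum_k\varphi_g(|a_{n,k}|)\to0$. Choose $B$ with $m\{|f_2|\le B\}\ge1/2$. Integration over this set gives
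$$\tfrac12\varphi_f(s)\le2\varphi_g(s)+2\min(s^2B^2,1)\preceq\varphi_g(s),\qquad s>0.$$
This proves the first assertion. The second follows from \eqref{compare}.
\end{proof}

\subsection{Stable variables and strongly embedded subspaces.}

The first assertion of the next proposition is known; see \cite{HNS}. For $1<\alpha_M^\infty\le\beta_M^\infty<2$, the second can be deduced from \cite{A16} and the Guerre-Levy theorem \cite{GL}, by which $H$ contains $\ell^{p(H)}$. We give a direct proof that works for every $M$. The idea of combining stable variables with concentration of the norm goes back to Pisier \cite{Pi}.

\begin{prop}\label{p1}
Let $H$ be an infinite-dimensional subspace of $L_M$ with property {\rm(S)}. Then $\ln^{1/2}(e/t)\in L_M$. If $p(H)<2$, then $t^{-1/p(H)}\in L_M$.
\end{prop}
\begin{proof}
Take $\delta$ from \eqref{KP}. The laws of $\xi^{(q)}$, $1\le q\le2$, depend continuously on $q$ and so form a tight family. Choose $B$ with $\Pp(|\xi^{(q)}|>B)\le\delta/4$ for all these $q$.

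Fix $q$, and let $\xi_k$ be independent copies of $\xi=\xi^{(q)}$ on an auxiliary probability space $\Omega$. Suppose that there are finite sums $Z_n=\sum_k\xi_kx_{n,k}$, $x_{n,k}\in H$, such that
\begin{equation}\label{conc}
\Pp(\Omega_n)\to1,\quad\mbox{where }\Omega_n:=\{1\le\|Z_n\|\le4\}.
\end{equation}
We claim that then
\begin{equation}\label{stable}
\E M\big(\delta|\xi^{(q)}|/(4B)\big)\le2/\delta.
\end{equation}
On $\Omega\times[0,1]$, the function $Z_n$ is distributed as $\xi(\omega)y_n(t)$, where $y_n=(\sum_k|x_{n,k}|^q)^{1/q}$. By \eqref{KP}, for large $n$ the set $\{|\xi|y_n>\delta\}$ has measure at least $3\delta/4$. Hence $m\{y_n>\delta/B\}\ge\delta/2$. So, for each $L>0$,
$$\frac\delta2\,\E\min\Big\{M\Big(\frac{\delta|\xi|}{4B}\Big),L\Big\}\le\E\int_0^1\min\Big\{M\Big(\frac{|Z_n|}4\Big),L\Big\}dt\le1+L\,\Pp(\Omega\setminus\Omega_n).$$
Letting $n\to\infty$ and then $L\to\infty$, we get \eqref{stable}.

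Let $q=2$. By Dvoretzky's theorem, for each $n$ there are $x_1,\dots,x_n\in H$ with $\|a\|_{\ell^2}\le\|\sum a_kx_k\|\le2\|a\|_{\ell^2}$. By the law of large numbers, the sums $Z_n=n^{-1/2}\sum\xi_kx_k$ satisfy \eqref{conc}. This proves the first assertion.

Now let $p:=p(H)<r<q<2$. For infinitely many $n$ there are $x_1,\dots,x_n\in B_H$ with
\begin{equation}\label{notype}
\E\Big\|\sum_{k=1}^n\eps_kx_k\Big\|\ge n^{1/r}.
\end{equation}
Indeed, otherwise $\E\|\sum_{k\le n}\eps_kx_k\|\le Cn^{1/r}\max\|x_k\|$ for all $n$ and all $x_k\in H$. Let $p<s<r$ and $\sum\|x_k\|^s\le1$. At most $2^{(j+1)s}$ of the norms $\|x_k\|$ lie in $(2^{-j-1},2^{-j}]$, so $\E\|\sum\eps_kx_k\|\le C\sum_{j\ge0}2^{(j+1)s/r-j}<\infty$. Thus $H$ would have type $s>p$.

For vectors satisfying \eqref{notype}, put $\eta_k=\xi_k\chi_{\{|\xi_k|\le n^{1/r}\}}$ and $W=\|\sum\eta_kx_k\|$. Symmetry and Jensen's inequality give $\E W\ge n^{1/r}\E|\eta_1|\ge cn^{1/r}$, with $c>0$ independent of $n$. By \eqref{ES},
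$${\rm Var}\,W\le Cn^{1+(2-q)/r}=o(n^{2/r}).$$
Also $\Pp(\eta_k\ne\xi_k\mbox{ for some }k\le n)\le Cn^{1-q/r}\to0$. Hence the sums $Z_n=2(\E W)^{-1}\sum\xi_kx_k$ satisfy \eqref{conc} along our sequence of $n$. So \eqref{stable} holds for all $q\in(p,2)$. Since $\xi^{(q)}\to\xi^{(p)}$ in distribution as $q\downarrow p$, it holds for $q=p$ too. Thus $t^{-1/p}\in L_M$.
\end{proof}

\subsection{A lemma on numerical sequences.}

Case ($\alpha$) below was suggested by results on lower limits for tails of random sums with heavy-tailed summands, due to Rudin \cite{Rud} and to Denisov, Foss and Korshunov \cite{DFK}. The proof does not use those results.

\begin{lemma}\label{l4}
Let $(v_j)_{j\ge1}$ be a positive sequence satisfying one of the following conditions:

$(\alpha)$ $v_j\to0$ and $\limsup v_j^{1/j}=1$;

$(\beta)$ $\limsup v_j>0$, $v_{j+1}\ge v_j/2$ for all $j$, and $\inf_{j\le K}v_K/v_j=0$, the infimum being taken over all pairs $j\le K$.

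\noindent Then there are $\mu_0>0$ and $\mu_n\ge0$, $n\ge1$, such that the quantities
$$h_n:=\sum_{k=0}^n\mu_k,\qquad R_i(n):=\sum_{j>i}v_j\mu_{n+j}\qquad(n,i\ge0)$$
satisfy
\begin{equation}\label{seq}
\sup_n\frac{R_0(n)}{h_n}<\infty\qquad\mbox{and}\qquad\inf_i\sup_n\frac{R_i(n)}{h_n}>0.
\end{equation}
\end{lemma}
\begin{proof}
{\it Case $(\alpha)$.} Let $\bar v=\max v_j$. We first construct $u_0,u_1,\ldots\ge0$ such that the numbers $G_k:=1-\sum_{r<k}u_r$ satisfy
\begin{equation}\label{G}
G_k=\max_{l\ge k}\sum_{r<k}v_{l-r}u_r,\qquad k\ge1.
\end{equation}
For $k=1$ take $u_0=1/(1+\bar v)$. If \eqref{G} holds for some $k$, then the continuous function
$$u\mapsto\max_{l\ge k+1}\Big(\sum_{r<k}v_{l-r}u_r+v_{l-k}u\Big)-(G_k-u)$$
is nonpositive at $0$ and positive at $G_k$. Take for $u_k$ one of its zeros in $[0,G_k]$. Then \eqref{G} holds for $k+1$.

Put $\sigma_i(l):=\sum_{i<j\le l}v_ju_{l-j}$. By \eqref{G},
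$$v_ku_0\le\sigma_0(k)\le G_k\le\sup_{l\ge k}\sigma_0(l),\qquad k\ge1.$$
Since $\sum u_r\le1$ and $v_j\to0$, we have $\sigma_0(l)\to0$. Hence the $G_k$ are positive, $G_k\downarrow0$, and $\limsup G_k^{1/k}=1$.

We claim that for every $i\ge1$ there is $l_i$ such that
\begin{equation}\label{jump}
\sigma_i(l_i)>G_{l_i}/2.
\end{equation}
Suppose this fails for some $i$. Let $k>i$, and let $l\ge k$ give the maximum in \eqref{G}. The terms of that sum with $l-r>i$ contribute at most $\sigma_i(l)\le G_l/2\le G_k/2$. The other terms have $k-i\le r<k$. Therefore
$$G_k\le G_k/2+\bar v(G_{k-i}-G_k),\quad\mbox{that is,}\quad G_k\le\frac{\bar v}{\bar v+1/2}\,G_{k-i}.$$
So $G_k$ decays exponentially, which is a contradiction.

For $K\ge1$ define a sequence $\mu^K$ by $\mu^K_0=G_K$, $\mu^K_n=u_{K-n}$ for $1\le n\le K$, and $\mu^K_n=0$ for $n>K$. For $n\le K$, the corresponding quantities are
$$h^K_n=G_{K-n},\qquad R^K_i(n)=\sigma_i(K-n).$$
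For $n>K$ they equal $1$ and $0$, respectively. In particular, $R_0^K(n)\le h_n^K\le1$ for all $n$.

Define $c_i>0$ by $c_iG_{l_i}=1+\sum_{r<i}c_r$, $i\ge1$. Then choose $0=n_0<n_1<\cdots$ so that, with $K_i:=n_i+l_i$, we have $c_iG_{K_i-n_{i-1}}\le2^{-i}$. Let $\mu:=\sum_ic_i\mu^{K_i}$. Then
$$h_{n_i}\le\sum_{r<i}c_r+c_iG_{l_i}+\sum_{r>i}2^{-r}\le2c_iG_{l_i}.$$
In particular, all $\mu_n$ are finite. By linearity $R_0(n)\le h_n$. By \eqref{jump}, $R_i(n_i)\ge c_i\sigma_i(l_i)\ge h_{n_i}/4$. This gives \eqref{seq}.

{\it Case $(\beta)$.} Put $V_K=\max_{j\le K}v_j$. Then $\liminf v_K/V_K=0$. There is $c>0$ such that, for every $i$, we have $\max_{i<j\le K}v_j\ge cV_K$ for all large $K$. Namely, take $c=1$ if $(v_j)$ is unbounded, and $c=\limsup v_j/(2\sup v_j)$ otherwise.

Set $K_0=0$ and $\mu_0=b_0=1$. Given $K_{i-1}$ and $b_{i-1}$, choose $K_i>\max(i,K_{i-1})$ with
$$\max_{i<j\le K_i}v_j\ge cV_{K_i},\qquad2^{K_{i-1}}b_{i-1}v_{K_i}/V_{K_i}\le2^{-i}.$$
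Put $\mu_{K_i}=b_{i-1}/V_{K_i}$ and $b_i=b_{i-1}+\mu_{K_i}$. Let all other $\mu_n$ be zero.

If $K_{i-1}\le n<K_i$, then $h_n=b_{i-1}$, and $v_{K_r-n}\le2^{K_{r-1}}v_{K_r}$ for $r>i$. Hence
$$R_0(n)=\sum_{r\ge i}v_{K_r-n}\mu_{K_r}\le b_{i-1}+\sum_{r>i}2^{-r}\le2h_n.$$
Finally, take $j\in(i,K_i]$ with $v_j\ge cV_{K_i}$, and let $n=K_i-j$. Then $R_i(n)\ge v_j\mu_{K_i}\ge cb_{i-1}\ge ch_n$.
\end{proof}

\section{The main results.}

\subsection{A characterization of properties (S) and (E) through the distribution of $f$.}\label{m1}

Propositions~1 and~2 of \cite{A24} give sufficient conditions for (S) and (E) in terms of dilations of $f$, and show that they are necessary if $1<\alpha_\psi^0\le\beta_\psi^0<2$. The following criteria need no assumption on $\psi$.

\begin{prop}\label{p2}
Let $\gamma_M<\infty$.

{\rm(i)} $H_f$ has {\rm(S)} if and only if $T_1(s)\preceq\varphi(s)$ for small $s>0$.

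{\rm(ii)} $H_f$ has {\rm(E)} if and only if
\begin{equation}\label{crit}
\lim_{A\to\infty}\ \sup_{0<s\le\lambda}\frac{T_A(s)}{\varphi(s)}=0\quad\mbox{for every }\lambda>0.
\end{equation}
\end{prop}
\begin{proof}
(i) Let $T_1\preceq\varphi$ near zero. Then $\psi\preceq\varphi$ near zero by \eqref{compare}. Suppose finite sums $x_n=\sum_ka_{n,k}f_k$ tend to zero in measure. By Lemma~\ref{l3}, for each $\lambda\ge1$ and large $n$,
$$\sum_k\psi(\lambda|a_{n,k}|)\le C\lambda^2\sum_k\varphi(|a_{n,k}|)\to0.$$
So $\|x_n\|\to0$ by \eqref{JS}, and (S) holds.

If the condition fails, there are $s_j\to0$ with $\psi(s_j)\le1$ and $\varphi(s_j)/\psi(s_j)\to0$. Put $n_j=\lceil1/\psi(s_j)\rceil$ and $x_j=s_j\sum_{k=1}^{2n_j}(-1)^kf_k$. By \eqref{JS}, $\inf_j\|x_j\|>0$. If each $f_k$ is replaced by $f_k\chi_{\{s_j|f_k|\le1\}}$, this alternating sum still has mean zero. Hence Chebyshev's inequality gives, for $0<\eps\le1$,
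$$m\{|x_j|>\eps\}\le2n_j\Big(m\{s_j|f|>1\}+\frac1{\eps^2}\int_{\{s_j|f|\le1\}}s_j^2f^2\,dt\Big)\le\frac{4\varphi(s_j)}{\eps^2\psi(s_j)}\to0.$$
Thus (S) fails.

(ii) Let $\psi^N$ and $T^N_A$ denote the functions built from $N$ in place of $M$. Assume \eqref{crit}. Since $\varphi(js)\le j^2\varphi(s)$, we can choose $A_j\ge2^j$ with $T_{jA_j}(js)\le2^{-j}\varphi(s)$ for $0<s\le1$. For $N$ given by \eqref{N},
$$\psi^N(s)\le\psi(s)+\sum_jT_{jA_j}(js)\le2\psi(s),\qquad0<s\le1.$$
So $f\in L_N$. Applying \eqref{JS} in $L_M$ and in $L_N$, we see that $B_{H_f}$ is bounded in $L_N$. Lemma~\ref{l2} gives (E).

Conversely, assume (E) and take $N$ from Lemma~\ref{l2}. The norms of $L_M$ and $L_N$ are equivalent on $H_f$, so by Lemma~\ref{l1} this subspace is strongly embedded in $L_N$. By (i), $T_1^N\le C\varphi$ on some interval $(0,s_0]$. There
$$T_A(s)\le C\varphi(s)\sup_{u>A}M(u)/N(u),$$
and the supremum tends to zero. For $s_0\le s\le\lambda$ we have $T_A(s)/\varphi(s)\le T_A(\lambda)/\varphi(s_0)$, which tends to zero by \eqref{UI}.
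\end{proof}

Since $T_1$ is nondecreasing and $\varphi(2s)\le4\varphi(s)$, it is enough to check the condition in (i) at the points $s=2^{-n}$.

\subsection{Orlicz functions whose order of growth is less than two.}\label{m2}

\begin{theor}\label{th1}
Let $M$ be an Orlicz function with $\gamma_M<2$.

{\rm(A)} If $t^{-1/\gamma_M}\notin L_M$, then for every subspace $H_f$
$${\rm(E)}\iff{\rm(S)}\iff\alpha_\psi^0>\gamma_M.$$

{\rm(B)} If $t^{-1/\gamma_M}\in L_M$, then there is a symmetrically distributed $f\in L_M$ such that $H_f$ has {\rm(S)} but not {\rm(E)}. Moreover, $\alpha_\psi^0=\beta_\psi^0=\gamma_M\in(1,2)$.
\end{theor}
\begin{proof}
Write $\gamma=\gamma_M$.

(A) By Lemma~\ref{l1}, (E) implies (S). Suppose that (S) holds and $\alpha_\psi^0\le\gamma$. By \eqref{JS} and \eqref{type}, $p(H_f)\le\gamma<2$. Proposition~\ref{p1} then gives $t^{-1/\gamma}\le t^{-1/p(H_f)}\in L_M$, contrary to the assumption.

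Now let $\gamma<r<p<\alpha_\psi^0$. For $0<s\le1\le u$,
$$m\{s|f|>u\}\le\psi(s/u)\le Cu^{-p}\psi(s).$$
In particular, $f\in L^r$. Since $M(u)\preceq u^r$ for $u\ge1$, integration gives
$$T_A(s)\le CA^{r-p}\psi(s),\qquad0<s\le1,\ A\ge1.$$
Choose $A_0$ with $CA_0^{r-p}\le1/2$. By \eqref{compare}, $\psi\le2M(A_0)\varphi$ on $(0,1]$. Hence $T_A/\varphi\to0$ uniformly on $(0,1]$. On $[1,\lambda]$ we have $T_A/\varphi\le T_A(\lambda)/\varphi(1)\to0$, because $f\in L^r$. So (E) holds by Proposition~\ref{p2}.

(B) Here $\gamma>1$, since $1/t\notin L^1$. By \eqref{power}, the numbers $w_j:=2^{-\gamma j}M(2^j)$ are summable, and $\limsup w_j^{1/j}=1$. So $v_j:=\sum_{k\ge j}w_k$ satisfies condition $(\alpha)$ of Lemma~\ref{l4}. Take $\mu_n$, $h_n$, $R_i(n)$ from that lemma. Changing the order of summation, we get
\begin{equation}\label{abel}
\sum_{j>i}w_jh_{n+j}=v_{i+1}h_{n+i}+R_i(n).
\end{equation}
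In particular, $\sum_{j\ge0}w_jh_j<\infty$; denote this sum by $1/c$. Let $f$ be symmetrically distributed, with
$$m\{|f|=2^n\}=c\,2^{-\gamma n}h_n,\qquad n\ge0,$$
and zero elsewhere. These measures add up to at most $1$, and $\int M(|f|)=1$.

We have $T_{2^i}(2^{-n})=c\,2^{-\gamma n}\sum_{j>i}w_jh_{n+j}$. By \eqref{abel} and \eqref{seq},
$$T_1(2^{-n})\preceq2^{-\gamma n}h_n,\qquad T_{2^i}(2^{-n})\ge c\,2^{-\gamma n}R_i(n).$$
Since $\gamma<2$ and $h_n$ is nondecreasing,
$$\int_{\{|f|\le2^n\}}4^{-n}f^2\,dt=c\,4^{-n}\sum_{k=0}^n2^{(2-\gamma)k}h_k\asymp2^{-\gamma n}h_n.$$
Consequently,
\begin{equation}\label{psiB}
\varphi(2^{-n})\asymp\psi(2^{-n})\asymp2^{-\gamma n}h_n.
\end{equation}
So (S) holds by Proposition~\ref{p2}(i). The second relation in \eqref{seq} shows that \eqref{crit} fails for $\lambda=1$, so (E) fails.

Finally, \eqref{psiB} and the monotonicity of $h_n$ give $\beta_\psi^0\le\gamma$. Thus $p(H_f)\le\alpha_\psi^0\le\beta_\psi^0\le\gamma<2$. By Proposition~\ref{p1}, $t^{-1/p(H_f)}\in L_M$, whence $p(H_f)\ge\gamma$.
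\end{proof}

\begin{rem}
When the indices of both $M$ and $\psi$ lie in $(1,2)$, the implication (S)$\Rightarrow$(E) in (A) can also be derived from Lemma~5 and Theorem~2(c) of \cite{A24}. Part (B) shows that the additional assumptions on $\psi$ in \cite[Theorem~2]{A24} cannot be omitted.
\end{rem}

\begin{rem}
In case (B), property (E) is not determined by the indices of $\psi$. For $f=\xi^{(\gamma_M)}$ both indices also equal $\gamma_M$. But every element of $B_{H_f}$ is then distributed as a bounded multiple of $f$, and $M(\lambda|f|)\in L^1$ for all $\lambda$. So (E) holds.
\end{rem}

\subsection{Arbitrary Orlicz functions.}\label{m3}

If $\gamma_M=\infty$, relation \eqref{JS} may fail, and we need a different construction.

\begin{prop}\label{p3}
If $\gamma_M=\infty$ and $\ln^{1/2}(e/t)\in L_M$, then there is a symmetrically distributed $f\in L_M$ such that $H_f$ has {\rm(S)} but not {\rm(E)}.
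\end{prop}
\begin{proof}
In this proof $a$ ranges over finitely supported sequences with $\|a\|_{\ell^2}\le1$. For a symmetric variable $g$ with independent copies $g_k$, put
$$S_ag:=\sum_ka_kg_k,\qquad\Phi(g):=\sup_a\E M(|S_ag|).$$
By Lemma~\ref{l3}, $H_g$ has (S) whenever $g\ne0$ and $\sup_a\|S_ag\|<\infty$.

Let $\zeta$ be a standard Gaussian variable. If $|g|\le B$ and $Q\ge0$ is convex and nondecreasing, the contraction principle and Jensen's inequality (see \cite[\S\,4.2]{LeT}) give
\begin{equation}\label{gauss}
\E Q(|S_ag|)\le\E Q\Big(B\Big|\sum a_k\eps_k\Big|\Big)\le\E Q(2B|\zeta|).
\end{equation}
Since $\zeta\in L_M$, the span of the Rademacher functions has (S). If it fails (E), we are done. Otherwise, \eqref{UI} and the central limit theorem show that $\E M(\lambda|\zeta|)<\infty$ for all $\lambda$. We assume this from now on.

Apply \eqref{gauss} with $Q(u)=(M(2u)-L)_+$ and let $L\to\infty$. We see that for each $B$ the family of all $M(2|S_ag|)$ with $|g|\le B$ is uniformly integrable. If $L_A$ is the Lipschitz constant of $M$ on $[0,A]$, then
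$$|M(x)-M(z)|\le L_A|x-z|+M(x)\chi_{\{x>A\}}+M(z)\chi_{\{z>A\}}.$$
This yields the following fact.

\smallskip
$(*)$ For each $B$, the functional $x\mapsto\E M(x)$ is uniformly continuous in the $L^1$-metric on the set of those $x$ which satisfy $0\le x\le2|S_ag|$ for some $a$ and some symmetric $g$ with $|g|\le B$.
\smallskip

{\it Step 1. For every $\eps>0$ there is a bounded symmetric $g$ such that}
\begin{equation}\label{block}
\Phi(g)=1,\qquad\Phi(g/4)\le\eps,\qquad\|g\|_{L^2}\le\eps.
\end{equation}
Let $V(u):=\max_{1\le y\le u}M(y)/y^2\ge1$. Since $\gamma_M=\infty$, the function $V$ is not dominated by any power. So, given $0<\eta<1/4$, we can find $u\ge2$ with $V(u/2)\le\eta V(u)$. In particular, $V(u)\ge1/\eta>4$.

Let $g^\rho$ take each of the values $\pm u$ with probability $\rho/2$ and vanish otherwise. Realize its copies as $u\eps_k\chi_{\{U_k\le\rho\}}$, where the $U_k$ are uniform on $[0,1]$ and all $\eps_k,U_k$ are independent. Then $\|S_ag^\rho-S_ag^{\rho'}\|_{L^2}\le u|\rho-\rho'|^{1/2}$. By $(*)$, $\Phi(g^\rho)$ is continuous in $\rho$.

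Put $\rho_0=8/(u^2V(u))<1$, and take $y\in[1,u]$ with $M(y)=y^2V(u)$. Let $a$ have $n=\lfloor u^2/y^2\rfloor$ nonzero entries, all equal to $y/u$. Then $n\rho_0\ge4/M(y)$ and $M(y)>4$. By \eqref{levy},
$$\Pp(|S_ag^{\rho_0}|\ge y)\ge\tfrac12\big(1-(1-\rho_0)^n\big)\ge\tfrac14\min(1,n\rho_0)\ge1/M(y).$$
So $\Phi(g^{\rho_0})\ge1$, and there is $\rho\in(0,\rho_0]$ for which $g:=g^\rho$ satisfies $\Phi(g)=1$. Also $\|g\|_{L^2}^2=\rho u^2\le8/V(u)\le8\eta$.

Now let $S=S_ag$ with $a$ arbitrary. We have
$$\E M(|S|/4)=\int_0^\infty\Pp(|S|>4t)\,dM(t).$$
The integral over $[0,1]$ is at most $\E|S|\le\sqrt{8\eta}$, because $M(t)\le t$ there. For $t\ge1$ we use \eqref{HJ} and the bound $\Pp(|S|>t)\le8\eta$. This gives
$$\E M(|S|/4)\le\sqrt{8\eta}+32\eta\,\Phi(g)+\rho\sum_{k:\,|a_k|u>2}M(|a_k|u/2).$$
The last term is at most $\rho u^2V(u/2)/4\le2\eta$. For small $\eta$ we obtain \eqref{block}.

{\it Step 2.} We choose independent variables $g^{(i)}$, $i\ge1$, satisfying \eqref{block} with $\eps=\delta_i\le2^{-i}$. Put $F_0=0$ and $F_i=g^{(1)}+\dots+g^{(i)}$. Suppose $F_{i-1}$ has been constructed; it is bounded and symmetric. For $x=|S_aF_{i-1}|/8$ and $z=|S_ag^{(i)}|/8$ we have
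$$M(x+z)\le M(2z)+M\big(x+\min(x,z)\big),\qquad\E M(2z)\le\delta_i,\quad\E z\le\delta_i.$$
By $(*)$, we can therefore take $\delta_i$ so small that $\Phi(F_i/8)\le\Phi(F_{i-1}/8)+2^{-i}$.

The series $f:=\sum_ig^{(i)}$ converges in $L^2$ and almost everywhere to a nonzero symmetric variable. By Fatou's lemma, $\Phi(f/8)\le1$. Thus $\|S_af\|\le8$ for all $a$, and $H_f$ has (S).

Fix $A>0$. The variable $S_af-S_ag^{(i)}$ has mean zero and is independent of $S_ag^{(i)}$. By Jensen's inequality and the bound $M(\min(u,A))\le uM(A)/A$,
\begin{align*}
\sup_a\E\big(M(|S_af|)-M(A)\big)_+&\ge\sup_a\E\big(M(|S_ag^{(i)}|)-M(A)\big)_+\\
&\ge1-\delta_iM(A)/A.
\end{align*}
Letting $i\to\infty$, we get $\sup_a\int_{\{|S_af|>A\}}M(|S_af|)\,dt\ge1$ for every $A$. So \eqref{UI} fails for $\lambda=8$.
\end{proof}

\begin{theor}\label{th2}
Let $M$ be an arbitrary Orlicz function. Every strongly embedded subspace of $L_M$ spanned by independent copies of a mean zero function has a unit ball with equicontinuous norms if and only if one of the following conditions holds:

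{\rm(I)} $\gamma_M<2$ and $t^{-1/\gamma_M}\notin L_M$;

{\rm(II)} $M\in\Delta_2^\infty$ and $M$ is $2$-convex at infinity;

{\rm(III)} $\ln^{1/2}(e/t)\notin L_M$.

\noindent In case {\rm(II)} every $H_f$ has {\rm(E)}. In case {\rm(III)} no $H_f$ with $f\ne0$ has {\rm(S)}.
\end{theor}
\begin{proof}
{\it Sufficiency.} Case (I) is covered by Theorem~\ref{th1}(A), and case (III) by Proposition~\ref{p1}. In case (II) we have $\gamma_M<\infty$. For $0<s\le\lambda$, inequality \eqref{2conv} gives $T_A(s)\le C(s/\lambda)^2T_A(\lambda)$, while $\varphi(s)\ge(s/\lambda)^2\varphi(\lambda)$. By the $\Delta_2^\infty$-condition, $M(\lambda|f|)\in L^1$, so $T_A(\lambda)\to0$. Thus \eqref{crit} holds for every $f$.

{\it Necessity.} Suppose that none of (I)--(III) holds. We must find $f$ such that $H_f$ has (S) but not (E). For $\gamma_M<2$ this is Theorem~\ref{th1}(B), and for $\gamma_M=\infty$ it is Proposition~\ref{p3}. So let $2\le\gamma_M<\infty$.

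Assume first that $M$ is not $2$-convex at infinity, and put $v_j=4^{-j}M(2^j)$. Then $\inf_{j\le K}v_K/v_j=0$, and $v_{j+1}\ge v_j/2$ by convexity. If $v_j\not\to0$, condition $(\beta)$ of Lemma~\ref{l4} holds. If $v_j\to0$, then $\gamma_M=2$ and condition $(\alpha)$ holds. Take $\mu_n$ from the lemma. Let $f$ be symmetrically distributed, with
$$m\{|f|=2^n\}=c\,4^{-n}\mu_n,\quad n\ge0,\qquad c:=\big(\mu_0+R_0(0)\big)^{-1},$$
and zero elsewhere. Then $\int M(|f|)=1$, and
$$T_{2^i}(2^{-n})=c\,4^{-n}R_i(n),\qquad\varphi(2^{-n})=c\,4^{-n}h_n+m\{|f|>2^n\}.$$
Since $m\{|f|>2^n\}\le T_1(2^{-n})\preceq4^{-n}h_n$, we get $\varphi(2^{-n})\asymp4^{-n}h_n$. By \eqref{seq} and Proposition~\ref{p2}, $H_f$ has (S) but not (E).

It remains to consider $M$ that is $2$-convex at infinity but not in $\Delta_2^\infty$. Choose $1\le y_1<y_2<\cdots$ with $M(2y_i)\ge2^iM(y_i)$. Let $f$ be symmetrically distributed, with $m\{|f|=y_i\}=2^{-i}/M(y_i)$, and zero elsewhere. Then
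\begin{equation}\label{nonD2}
\int_0^1M(|f|)\,dt=1,\qquad\int_0^1M(2|f|)\,dt=\infty.
\end{equation}
So \eqref{UI} fails. On the other hand, \eqref{2conv} gives $T_1(s)\le Cs^2T_1(1)\preceq\varphi(s)$ for $s\le1$. Hence (S) holds by Proposition~\ref{p2}(i).
\end{proof}

\begin{ex}
Let $1<p<\infty$, $b\in\mathbb R$, and $M(u)\asymp u^p\ln^{-b}u$ for large $u$. A subspace $H_f$ with (S) but without (E) exists precisely when $p<2$ and $b>1$, or $p=2$ and $b>0$.
\end{ex}

\subsection{Rosenthal's theorem for arbitrary subspaces of $L_M$.}\label{m4}

The last theorem shows, in particular, that under \eqref{old} the conclusion of \cite[Theorem~3]{A24} holds for every subspace, with $p(H)$ in place of $\alpha_\psi^0$. For $1<\alpha_M^\infty\le\beta_M^\infty<2$, its necessity part is due to Astashkin \cite{A22}.

\begin{theor}\label{th3}
Let $M$ be an arbitrary Orlicz function. Every strongly embedded subspace of $L_M$ has a unit ball with equicontinuous norms if and only if
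\begin{equation}\label{all}
\beta_M^\infty<2\quad\mbox{and}\quad t^{-1/\beta_M^\infty}\notin L_M.
\end{equation}
In this case, for every subspace $H\subset L_M$,
$${\rm(E)}\iff{\rm(S)}\iff p(H)>\beta_M^\infty.$$
\end{theor}
\begin{proof}
Write $\beta=\beta_M^\infty$ and assume \eqref{all}. We know that (E) implies (S). If $H$ has (S) and $p(H)\le\beta<2$, then $H$ is infinite-dimensional. Proposition~\ref{p1} then gives $t^{-1/\beta}\le t^{-1/p(H)}\in L_M$, a contradiction.

Next we show that $p(H)\le\beta$ if (E) fails. By Lemma~\ref{l1} and the $\Delta_2^\infty$-condition, there is $\eps\in(0,1)$ such that for every $A$ some $x\in B_H$ satisfies $\int_{\{|x|>A\}}M(|x|)>2\eps$. Fix $n$. Choose such functions $x_1,\dots,x_n$ successively, for levels $n\le A_1<\dots<A_n$. Since $m\{|x_j|>A_j\}\le1/A_j$, we can make the levels grow so fast that the disjoint sets
$$D_k:=\{|x_k|>A_k\}\setminus\bigcup_{j>k}\{|x_j|>A_j\}$$
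satisfy $\int_{D_k}M(|x_k|)>\eps$.

Let $r>\beta$, and take $C\ge1$ with $M(\lambda u)\le C\lambda^rM(u)$ for $\lambda,u\ge1$. For large $n$, the number $\lambda=(n\eps/C)^{1/r}$ lies in $[1,n]$, so
$$\int_0^1M\big(\max_k|x_k|/\lambda\big)\,dt\ge\frac1{C\lambda^r}\sum_{k=1}^n\int_{D_k}M(|x_k|)\,dt>1.$$
Therefore
$$\E\Big\|\sum_{k=1}^n\eps_kx_k\Big\|\ge\Big\|\,\E\Big|\sum_{k=1}^n\eps_kx_k\Big|\,\Big\|\ge\big\|\max_k|x_k|\big\|\ge(n\eps/C)^{1/r}.$$
Thus $p(H)\le r$ for all $r>\beta$. This proves the equivalences, and with them the sufficiency of \eqref{all}.

Suppose now that \eqref{all} fails. If $M\notin\Delta_2^\infty$, a function satisfying \eqref{nonD2} spans a one-dimensional subspace without (E). So let $M\in\Delta_2^\infty$ and $q:=\min(\beta,2)$. Then $\xi^{(q)}\in L_M$.

We claim that for each $\eps\in(0,1)$ there is $g\ge0$ with
\begin{equation}\label{disj}
m({\rm supp}\,g)\le\eps,\quad\int M(g)=1,\quad\int M(sg)\le(2s)^q+\eps\ \ (0\le s\le1).
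\end{equation}
We use the averaging argument of Lindenstrauss and Tzafriri (cf.\ \cite[Theorem~4.a.9]{LT}). Choose $r\in(q/2,q)$ with $s^r\le s^q+\eps/2$ on $[0,1]$, and put $b_j=2^{-rj}M(2^j)$. Since $r<\beta$, there are $0\le k<l$ with $b_k/b_l\le\eps/4$. Let $b=\sum_{j=k}^lb_j$, and let $g$ take the value $2^j$ on a set of measure $2^{-rj}/b$, $k\le j\le l$, and vanish elsewhere. These measures add up to at most $4b_k/b_l\le\eps$, and $\int M(g)=1$. For $i\ge0$,
$$\int M(2^{-i}g)=\frac1b\sum_{j=k}^l2^{-rj}M(2^{j-i})\le2^{-ri}+\frac{b_k}b\le2^{-qi}+\eps.$$
Indeed, a term with $j-i\ge k$ equals $2^{-ri}b_{j-i}$, and a term with $j-i<k$ is at most $2^{j-i-k}b_k$ by convexity. This proves \eqref{disj}.

Take disjointly supported functions $g_n$ on $(1/2,1]$ satisfying \eqref{disj} with $\eps=2^{-n-1}$, $n\ge1$. Then $\|\sum a_ng_n\|\le(2^q+1)\|a\|_{\ell^q}$. Let $\xi_n$ be independent copies of $\xi^{(q)}$ on $[0,1]$, and let $H$ be spanned by the functions
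$$x_n(t):=\xi_n(2t)\chi_{[0,1/2]}(t)+g_n(t).$$
We have $\|\sum a_nx_n\|\preceq\|a\|_{\ell^q}$. If such sums tend to zero in measure, their restrictions to $[0,1/2]$ show that $\|a\|_{\ell^q}\to0$. So $H$ has (S). But the $x_n$ are bounded in norm, $\|x_n\chi_{{\rm supp}\,g_n}\|=1$, and $m({\rm supp}\,g_n)\to0$. So (E) fails.
\end{proof}

We finish with two examples that compare our conditions with the earlier ones. Let $1<p<2$ and $0<2\eps<\min(p-1,2-p)$, and let $d(x)$ be the distance from $x$ to the set $\{k^2:k=0,1,\dots\}$. Each function displayed below satisfies the $\Delta_2^\infty$-condition and remains increasing after division by $u$. Hence it is equivalent on $[1,\infty)$ to an Orlicz function $M$.

\begin{ex}
Let
$$M(u)\asymp u^p\exp\big(-\eps\,d(\ln u)\big).$$
Then $\alpha_M^\infty=p-\eps$, $\gamma_M=p$ and $\beta_M^\infty=p+\eps$. The terms of the series in \eqref{power} do not tend to zero, so $t^{-1/p}\notin L_M$. However, $t^{-1/\beta_M^\infty}\in L_M$. Thus (I) holds, while \eqref{old} and \eqref{all} fail. In this space (S) implies (E) for all $H_f$, but not for all subspaces. For $f=\xi^{(q)}$ with $p<q\le p+\eps$, the subspace $H_f$ has (E) although $\alpha_\psi^0\le\beta_M^\infty$.
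\end{ex}

\begin{ex}\label{ex3}
The sufficient condition of \cite[Theorem~1]{A22} for arbitrary subspaces is that $1/\Psi^{-1}\notin L_M$ for every $\Psi\in C_M^\infty$. Here $C_M^\infty$ is the closed convex hull in $C[0,1]$ of the limit points of the functions $s\mapsto M(sy)/M(y)$ as $y\to\infty$. Let
$$M(u)\asymp u^p\big(1+\eps\,d(\ln u)\big)^{-2}.$$
Then $\alpha_M^\infty=\beta_M^\infty=p$ and $t^{-1/p}\notin L_M$, so \eqref{all} holds. Taking $y=e^{k^2}$, we find $\Psi\in C_M^\infty$ with $\Psi(s)\asymp s^p\ln^{-2}(e/s)$. For this function $1/\Psi^{-1}\in L^p\subset L_M$. Hence \eqref{all} is strictly weaker than the condition of \cite{A22}.
\end{ex}

\end{document}
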